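# Smooth Slepian–Wolf Coding: A Rank Criterion for Overcoming Gallager's Bound

Claude

*Autonomous unpublished manuscript*

**Abstract**—An encoder is smooth if changing one source symbol changes a bounded number of encoded bits. Gallager's bound prevents smooth linear encoders from attaining the Slepian–Wolf limit of a binary source with noisy side information. Without side information, nonlinear smooth encoders are known to attain the entropy of a dense set of sources. A rank criterion is presented that decides when nonlinearity helps. If the matrix $P_{XY}$ has rank $|\mathcal X|$, the least rate of encoders with sensitivity $L$ exceeds $H(X|Y)$ by $e^{-\Theta(L)}$. For every other pair, encoders of bounded average sensitivity attain $H(X|Y)$. When the conditional varentropy is positive, they come within $\log n+O(1)$ bits of the best unconstrained code of blocklength $n$. The worst-case sensitivity is also bounded under a condition that holds for almost every pair with $|\mathcal X|>|\mathcal Y|$. The construction uses linear programming duality to produce bits that are unbiased for every value of the side information. The results are extended to obtain the rate region of two smooth encoders.

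**Index Terms**—Slepian–Wolf coding, smooth compression, update efficiency, Gallager's bound, finite blocklength regime, linear programming duality.

## I. Introduction

Smooth compression with side information at the decoder can be posed as the following optimization problem, denoted SW:

$$
\text{SW:}\qquad \min_{f,g}\ \ \mathbb P\big[g(f(\mathbf X),\mathbf Y)\neq \mathbf X\big]\qquad\text{subject to}\quad L(f)\le L .
$$

Here $(\mathbf X,\mathbf Y)$ consists of $n$ independent copies of a pair $(X,Y)$ with law $P_{XY}$ on a finite set $\mathcal X\times\mathcal Y$. The encoder $f:\mathcal X^n\to\mathbb F_2^m$ sees only $\mathbf X$. The decoder $g$ sees $f(\mathbf X)$ and $\mathbf Y$. The *sensitivity* $L(f)$ is the largest number of encoded bits that change when one source symbol changes. We also consider the *average sensitivity*

$$
\bar L(f)=\frac1n\sum_{i=1}^n\mathbb E\,d_H\big(f(\mathbf X),f(\mathbf X^{(i)})\big)\le L(f),
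$$

where $d_H$ is the Hamming distance and $\mathbf X^{(i)}$ is $\mathbf X$ with its $i$th symbol redrawn independently from $P_X$. Let $R(L)$ be the infimum of $\limsup m/n$ over sequences of codes with vanishing error probability and $L(f)\le L$. Define $\bar R(L)$ likewise with $\bar L(f)\le L$.

Without the constraint, the least rate is $H(X|Y)$ [1]. It is attained by random binning, which rewrites about half of the codeword whenever a symbol changes. This is undesirable when stored data must be updated, and it is unlike the behaviour of learned compressors [2]. Our interest is in whether $H(X|Y)$ can be attained with a *finite* $L$.

For linear encoders and a doubly symmetric binary source the answer is negative. Such an encoder forms the syndrome of a code for the binary symmetric channel [3]. Gallager's bound [4], as extended by Sason and Urbanke [5], forces the parity-check density to grow logarithmically in the inverse gap to capacity.

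Montanari and Mossel [6] showed that nonlinear function nodes can overcome this bound. They obtained smooth codes at the entropy for a dense set of memoryless sources, without side information. Related notions of update cost are studied in [7]–[9], and Wen and Gohari [2] recently derived combinatorial converses for stable encoders, again without side information. To our knowledge it has remained open whether nonlinear encoders overcome Gallager's bound in its original setting, and for which pairs $(X,Y)$ they can do so.

### A. Main Results

We show that the answer is decided by the rank of the matrix $P_{XY}$. Write $H=H(X|Y)$ and assume $H>0$.

If the rank is $|\mathcal X|$, then for all large $L$,

$$
H+\tfrac12H\lambda^{4L/H}\ \le\ \bar R(L)\ \le\ R(L)\ \le\ H+Ce^{-cL}, \tag{1}
$$

where $\lambda,c,C>0$ depend only on $P_{XY}$. The lower bound extends Gallager's bound to arbitrary nonlinear encoders. The upper bound is the familiar performance of sparse codes and is included for completeness.

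If the rank is less than $|\mathcal X|$, then $\bar R(L)=H$ for a finite $L$. Moreover, these encoders attain the optimal dispersion. This settles the question for average sensitivity, for every $P_{XY}$.

The same encoders have bounded *worst-case* sensitivity if deleting any one row of $P_{XY}$ leaves its rank unchanged. Consequently, for almost every $P_{XY}$, we have $R(L)=H$ for a finite $L$ if and only if $|\mathcal X|>|\mathcal Y|$. The case of constant $Y$ extends the result of [6] to every memoryless source.

One case is not settled. For rank-deficient matrices that lose rank when some row is deleted, we bound the worst-case sensitivity only by $O(\log n)$. We make no claim about decoding complexity.

### B. The Encoder

To attain $H(X|Y)$, almost every encoded bit must be nearly unbiased given $\mathbf Y$. Sparse parity checks are biased, and the idea of removing the bias with nonlinear functions comes from [6]. With side information, a single function must be unbiased under exponentially many posterior laws.

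Berger and Yeung [10] showed that rank deficiency is the condition under which a *noisy* observation of $X$ can depend on $X$ and be independent of $Y$. Our bits must be deterministic and smooth, and they must be linear in number.

We obtain them from blocks of source symbols that act as addresses. Each block points to one output bit and affects no other, so a change in the block alters at most two outputs. A duality argument shows that a slight reweighting makes the address exactly uniform under every posterior. The error caused by the reweighting is then corrected by a sparser layer of longer blocks, and so on. The layers together use a linear number of symbols.

### C. Outline

Section II collects notation and standard inequalities. Section III proves the converse. Section IV constructs the unbiased bits, and Section V uses them to obtain finite blocklength codes. Section VI treats two smooth encoders, and Section VII concludes. Two proofs are deferred to the appendices.

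## II. Preliminaries

### A. Notation

Both marginals of $P_{XY}$ are taken to be strictly positive, and $q=|\mathcal X|$. Logarithms are to base 2 unless written $\ln$. We put $\imath(\mathbf x|\mathbf y)=-\log\mathbb P[\mathbf X=\mathbf x\mid\mathbf Y=\mathbf y]$. For $z\in\mathbb F_2^m$, let

$$
\rho(z)=\frac1m\sum_{a=1}^m(-1)^{z_a}.
$$

Let $\mathcal V\subseteq\mathbb R^{\mathcal X}$ be the span of the posteriors $P_{X|Y=y}$, so that $\dim\mathcal V=\operatorname{rank}P_{XY}$. A symbol $x$ is *exposed* if the unit vector $e_x$ lies in $\mathcal V$. Equivalently, deleting row $x$ of $P_{XY}$ lowers its rank. The rank is $q$ if and only if every symbol is exposed.

### B. Duality and probabilistic inequalities

Let $\Omega$ be a finite set. The first fact is Farkas' lemma for a system of linear equations with box constraints.

**Lemma II.1.** Let $\mathcal W\subseteq\mathbb R^\Omega$ be a subspace, $E\subseteq\Omega$, $\xi\in\mathbb R^\Omega$ and $\theta\ge0$. Suppose that

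$$
\Big|\sum_{x\in\Omega}\xi(x)v(x)\Big|\le\theta\sum_{x\in E}|v(x)|\qquad\text{for all }v\in\mathcal W.
$$

Then there is $e:E\to[-\theta,\theta]$ with $\sum_{x\in E}e(x)v(x)=\sum_{x\in\Omega}\xi(x)v(x)$ for all $v\in\mathcal W$.

Next, let $I_x$, $x\in\Omega$, be independent Bernoulli variables and let $\zeta_x$ be uniform signs, independent of each other and of the $I_x$. For a bounded set $\mathcal B\subseteq\mathbb R^\Omega$, put $M=\mathbb E\sup_{v\in\mathcal B}|\sum_x\zeta_xI_xv(x)|$. Symmetrization and contraction [11, Lemma 6.3 and Theorem 4.12] give

$$
\mathbb E\sup_{v\in\mathcal B}\Big|\sum_x(I_x-\mathbb EI_x)\,v(x)\Big|\le2M,\qquad
\mathbb E\sup_{v\in\mathcal B}\Big|\sum_x(I_x-\mathbb EI_x)\,|v(x)|\Big|\le4M. \tag{2}
$$

For $N$ sums $\sum_x\zeta_xu(x)$, each with $\|u\|_2^2\le s$, the expected largest modulus is at most $\sqrt{2s\ln(2N)}$.

Finally, we use McDiarmid's inequality [12]. If a function $F$ of independent variables changes by at most $c_i$ when the $i$th variable changes, then $\mathbb P[|F-\mathbb EF|\ge s]\le2\exp(-2s^2/\sum_ic_i^2)$.

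## III. A Converse for Arbitrary Smooth Encoders

Define $\Gamma:L^2(P_X)\to L^2(P_Y)$ by $\Gamma u(y)=\mathbb E[u(X)|Y=y]$. It is injective exactly when $\operatorname{rank}P_{XY}=q$. In that case let $\lambda\in(0,1]$ be its least singular value. The proof below uses the product singular basis, as in Witsenhausen [13].

**Theorem III.1 (Nonlinear Gallager bound).** Suppose $\operatorname{rank}P_{XY}=q$. Every code with error probability $\epsilon$ satisfies

$$
m\Big(1-\tfrac12\lambda^{4n\bar L(f)/m}\Big)\ \ge\ nH-1-\epsilon n\log q. \tag{3}
$$

*Proof:* Take an orthonormal eigenbasis $u_0\equiv1,u_1,\dots,u_{q-1}$ of $\Gamma^*\Gamma$. For $\nu\in\{0,\dots,q-1\}^n$, put $u_\nu(\mathbf x)=\prod_iu_{\nu_i}(x_i)$, and let $|\nu|$ count the nonzero entries of $\nu$. The functions $\mathbb E[u_\nu(\mathbf X)|\mathbf Y]$ are orthogonal, and their squared norms are at least $\lambda^{2|\nu|}$.

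Expand the $a$th encoded bit as $\phi_a=(-1)^{f_a}=\sum_\nu\hat\phi_a(\nu)u_\nu$, so that $\sum_\nu\hat\phi_a(\nu)^2=1$. Evaluating $\mathbb E(\phi_a(\mathbf X)-\phi_a(\mathbf X^{(i)}))^2$ in two ways gives

$$
\sum_{\nu:\,\nu_i\neq0}\hat\phi_a(\nu)^2=2\,\mathbb P\big[f_a(\mathbf X)\ne f_a(\mathbf X^{(i)})\big].
$$

Hence $\sum_{a,\nu}|\nu|\hat\phi_a(\nu)^2=2n\bar L(f)$. By Jensen's inequality,

$$
\frac1m\sum_a\mathbb E\big(\mathbb E[\phi_a|\mathbf Y]\big)^2\ \ge\ \frac1m\sum_{a,\nu}\hat\phi_a(\nu)^2\lambda^{2|\nu|}\ \ge\ \lambda^{4n\bar L(f)/m}.
$$

A sign with mean $s$ has entropy at most $1-s^2/2$. Therefore $H(f(\mathbf X)|\mathbf Y)$ is at most the left side of (3). By Fano's inequality it is at least the right side. ∎

**Corollary III.2.** If $\operatorname{rank}P_{XY}=q$, then $\bar R(L)\ge H+\frac12H\lambda^{4L/H}$ for every $L$.

*Proof:* By (3), $m/n\ge H-o(1)$ along any sequence of codes with vanishing error. Substitute this in the term $(m/n)\lambda^{4Ln/m}$, which increases with $m/n$. ∎

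**Example III.1.** Let $X$ be a uniform bit and let $Y$ be its output through a binary symmetric channel with crossover probability $0<\beta<1/2$. Then $\lambda=1-2\beta$. Any encoder with rate $H+\Delta$ and vanishing error needs average sensitivity at least

$$
\frac{H\log\big(H/(2\Delta)\big)}{4\log\big(1/(1-2\beta)\big)} .
$$

Thus nonlinearity does not overcome Gallager's bound in its original setting.

## IV. Bits That Are Unbiased Given the Side Information

In the first two subsections, $\mathcal A$ is a finite alphabet and $\mathcal U\subseteq\mathbb R^{\mathcal A}$ is a subspace that contains no unit vector $e_x$.

### A. Exactly uniform addresses

We first colour blocks of symbols so that, after a slight reweighting, the colour is uniform under every law in a tensor power of $\mathcal U$. The sampling estimate follows Talagrand's method for subspaces of $L_1$ [14].

**Lemma IV.1.** There is a constant $C_1$ with the following property. For every integer $j\ge0$ there exist a length $w_j\le C_1(j+1)$, a colouring $c_j$ of $\mathcal A^{w_j}$ with $4^{j+1}$ colours, and a function $h_j$ on $\mathcal A^{w_j}$ with $|h_j-1|\le2^{-j-4}$, such that

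$$
\sum_{x:\,c_j(x)=c}h_j(x)v(x)=4^{-j-1}\sum_xv(x) \tag{4}
$$

for every colour $c$ and every $v\in\mathcal U^{\otimes w_j}$.

*Proof:* Put $K=4^{j+1}$ and $\theta=2^{-j-4}$. Let $\Pi$ be the orthogonal projection onto $\mathcal U$ in the standard inner product. Since $\mathcal U$ contains no unit vector,

$$
\tau=\max_x\|\Pi e_x\|_2^2<1 .
$$

For a length $w$, the projection onto $\mathcal W=\mathcal U^{\otimes w}$ is $\Pi^{\otimes w}$. Each of its rows has squared norm at most $\tau^w$. Let $\mathcal B=\{v\in\mathcal W:\|v\|_1\le1\}$.

Colour the points of $\mathcal A^w$ independently and uniformly. Fix a colour, let $E$ be its class and $I_x$ the indicator of $E$, and put $\xi(x)=I_x-1/K$. For $v\in\mathcal B$,

$$
\Big|\sum_x\zeta_xI_xv(x)\Big|=\big|\langle\Pi^{\otimes w}(\zeta I),v\rangle\big|\le\|\Pi^{\otimes w}(\zeta I)\|_\infty .
$$

Conditioning on $I$ shows that the quantity $M$ in (2) is at most $\eta_w=\sqrt{2\tau^w\ln(2|\mathcal A|^w)}$. Define

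$$
S_1=\sup_{v\in\mathcal B}\Big|\sum_x\xi(x)v(x)\Big|,\qquad S_2=\sup_{v\in\mathcal B}\Big|\sum_x\xi(x)|v(x)|\Big| .
$$

By (2), the sum of $S_1+S_2$ over all $K$ colours has expectation at most $6K\eta_w$. Since $\eta_w$ decays exponentially, this is at most $\theta/(2K)$ for some $w\le C_1(j+1)$. Fix a colouring for which $S_1,S_2\le\theta/(2K)$ for every colour.

The bound on $S_2$ gives $\sum_{x\in E}|v(x)|\ge\|v\|_1/(2K)$ for all $v\in\mathcal W$. The bound on $S_1$ then gives

$$
\Big|\sum_x\xi(x)v(x)\Big|\le\frac{\theta}{2K}\|v\|_1\le\theta\sum_{x\in E}|v(x)| .
$$

Lemma II.1 supplies $e:E\to[-\theta,\theta]$ with $\sum_Eev=\sum_Ev-K^{-1}\sum_xv(x)$ on $\mathcal W$. Setting $h_j=1-e$ on each colour class proves (4). ∎

### B. Layered correction of the bias

**Lemma IV.2.** For every integer $J\ge0$ there exist $S\le4C_12^J$ and a map $\psi:\mathcal A^S\to\{\pm1\}^{2^J}$ of sensitivity at most 2 with the following property. If the $S$ inputs are independent and the law of each lies in $\mathcal U$, then $|\mathbb E\psi_i|\le2^{-J-1}$ for every $i$.

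*Proof:* For each level $j=0,\dots,J$, split the outputs into groups of size $2^j$. Give each group its own block of $w_j$ inputs, with all blocks disjoint. The number of inputs is

$$
S\le\sum_{j\ge0}2^{J-j}C_1(j+1)=4C_12^J .
$$

Put $Q_j=2^{j+2}$. Read the colour of a level-$j$ block as a pair consisting of a member of its group and a label $u\in\{1,\dots,Q_j\}$. We say that the block *addresses* that member.

Fix an output $i$. We define real variables $Z_{-1}=1,Z_0,\dots,Z_J$, where $Z_j$ depends only on the blocks of levels at most $j$ and

$$
|Z_j-\operatorname{sgn}Z_j|\le2^{-j-1}. \tag{5}
$$

Given $Z_{j-1}$, put

$$
s=\operatorname{sgn}Z_{j-1},\qquad \bar v=(2^j-1)(Z_{j-1}-s).
$$

By (5), $|\bar v|<1$. Using a fixed rule, choose numbers $v_1,\dots,v_{Q_j}$ with average $\bar v$, each within $1/Q_j$ of $\{\pm1\}$. To do so, take signs whose average is within $1/Q_j$ of $\bar v$ and shift them all equally.

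Let $x$ be the content of the level-$j$ block of the group containing $i$. Set

$$
Z_j=\begin{cases}s+h_j(x)(v_u-s),&\text{if the block addresses }i\text{ with label }u,\\ s,&\text{otherwise.}\end{cases}
$$

In the first case $|Z_j-v_u|\le3\cdot2^{-j-4}$. Hence $Z_j$ is within $7\cdot2^{-j-4}$ of $\{\pm1\}$, and (5) holds. Finally set $\psi_i=\operatorname{sgn}Z_J$.

The level-$j$ block is independent of the lower levels, and its law lies in $\mathcal U^{\otimes w_j}$. By (4),

$$
\begin{aligned}
\mathbb E[Z_j\mid\text{levels below }j]&=s+4^{-j-1}\sum_u(v_u-s)\\
&=s+2^{-j}(\bar v-s)=(1-2^{-j})Z_{j-1}.
\end{aligned}
$$

The factor $1-2^{-j}$ vanishes at $j=0$, so $\mathbb EZ_J=0$. Now (5) gives $|\mathbb E\psi_i|\le2^{-J-1}$.

A change in one input alters one block. If that block addresses output $i$ neither before nor after the change, the recursion for $i$ is unaffected. Hence at most two outputs change. ∎

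*Remark IV.1. Support of the correction:* Lemma II.1 places the correction $e$ on the colour class itself. This is what keeps the sensitivity independent of $J$. Higher levels correct the errors of a block only at the output which that block addresses.

### C. Application to a source with side information

Let $\mathcal A$ now be the set of symbols that are not exposed, and put $p=P_X(\mathcal A)$. When $p=1$, Lemma IV.2 applies directly with $\mathcal U=\mathcal V$. When $0<p<1$, we skip over exposed symbols. The following proposition covers both cases.

**Proposition IV.3.** Suppose $\operatorname{rank}P_{XY}<q$, and fix $\alpha\in(0,1)$. There are constants $r,b_0>0$ such that, for all large $n$ and all $m$ with $\alpha n\le m\le n/\alpha$, there exist $\Psi:\mathcal X^n\to\mathbb F_2^m$ and $G\subseteq\mathcal X^n$ with these properties.

1. $\bar L(\Psi)\le2r/p$ and $L(\Psi)=O(\log n)$. If $p=1$, then $L(\Psi)\le2r$ and $G=\mathcal X^n$.
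2. $\mathbb P[\mathbf X\notin G]\le2/n$.
3. For every $z\in\mathbb F_2^m$ and $\mathbf y\in\mathcal Y^n$,

$$
\mathbb E\Big[\mathbb I\{\mathbf X\in G\}\,\exp\big(b_0m\,\rho(z+\Psi(\mathbf X))^2\big)\ \Big|\ \mathbf Y=\mathbf y\Big]\le9. \tag{6}
$$

The proof is in Appendix A.

## V. Finite Blocklength Smooth Codes

Fix an integer $k\ge3$ and any map $\Psi:\mathcal X^n\to\mathbb F_2^m$. For each position $i$ and symbol $x$, let $A_i(x)$ be a sum of $k$ uniformly random unit vectors of $\mathbb F_2^m$. Let $\pi_1,\pi_2$ be uniformly random permutations of the $m$ coordinates. All these choices are independent. Consider the encoder

$$
f(\mathbf x)=\sum_{i=1}^nA_i(x_i)+\pi_1\Psi(\mathbf x)+\pi_2\Psi(\mathbf x). \tag{7}
$$

Every realization satisfies $L(f)\le2k+2L(\Psi)$ and $\bar L(f)\le2k+2\bar L(\Psi)$. Write $\kappa(\mathbf x,\mathbf x')=\mathbb P[f(\mathbf x)=f(\mathbf x')]$.

**Lemma V.1.** Fix $\alpha\in(0,1)$. There are $\delta,C_2>0$, depending only on $q$ and $\alpha$, for which the following holds. Let $\alpha n\le m\le n/\alpha$, and suppose $b:=4e^{3-4\alpha\delta k}\le1$. Then for every $\mathbf x$,

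$$
\sum_{\mathbf x':\,0<d_H(\mathbf x,\mathbf x')\le\delta n}\kappa(\mathbf x,\mathbf x')\le\frac{C_2}{n^2}. \tag{8}
$$

If $d_H(\mathbf x,\mathbf x')>\delta n$, then

$$
\kappa(\mathbf x,\mathbf x')\le2^{2-m}\exp\Big(bm\,\rho\big(\Psi(\mathbf x)+\Psi(\mathbf x')\big)^2\Big). \tag{9}
$$

The proof is in Appendix B. We can now show that smooth encoders essentially match the random binning bound.

**Theorem V.2 (Achievability).** Suppose $\operatorname{rank}P_{XY}<q$, and fix $\alpha\in(0,1)$. There is a constant $L$ such that, for all large $n$, all $m$ with $\alpha n\le m\le n/\alpha$ and all real $\gamma$, some code has $\bar L(f)\le L$ and error probability at most

$$
\mathbb P[\imath(\mathbf X|\mathbf Y)>\gamma]+36\cdot2^{\gamma-m}+\frac3n. \tag{10}
$$

If no symbol is exposed, the code also has $L(f)\le L$.

*Proof:* Take $\Psi$ and $G$ from Proposition IV.3. Choose $k$ so that $b\le\min\{1,b_0\}$, and use the encoder (7). The sensitivity bounds hold with $L=2k+4r/p$.

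Given $\mathbf y$, the decoder looks for a unique $\mathbf x'\in G$ that has the received codeword and satisfies $\imath(\mathbf x'|\mathbf y)\le\gamma$. The true sequence fails these tests with probability at most $\mathbb P[\imath(\mathbf X|\mathbf Y)>\gamma]+2/n$.

Now fix the true pair $(\mathbf x,\mathbf y)$. By (8), competitors within distance $\delta n$ contribute at most $C_2/n^2\le1/n$ to the union bound. Every competitor satisfies $1\le2^\gamma\,\mathbb P[\mathbf X=\mathbf x'|\mathbf Y=\mathbf y]$. By (9), the remaining competitors therefore contribute at most

$$
2^{\gamma+2-m}\sum_{\mathbf x'\in G}\mathbb P[\mathbf X=\mathbf x'|\mathbf Y=\mathbf y]\,e^{bm\rho(\Psi(\mathbf x)+\Psi(\mathbf x'))^2}\le36\cdot2^{\gamma-m}.
$$

The last step is (6) with $z=\Psi(\mathbf x)$. Thus (10) holds on average over the encoder, and hence for some realization. ∎

**Corollary V.3 (Rank criterion).** Suppose $H>0$.

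1. $\bar R(L)=H$ for some finite $L$ if and only if $\operatorname{rank}P_{XY}<q$.
2. If no symbol is exposed, then $R(L)=H$ for some finite $L$.
3. If $\operatorname{rank}P_{XY}=q$, then (1) holds for all large $L$.

*Proof:* Choose $\alpha$ with $\alpha<H$ and $2H<1/\alpha$, and let $\gamma=nH+n^{2/3}$. For $m=\lceil\gamma+n^{2/3}\rceil$, the bound (10) tends to zero. Together with Corollary III.2, this proves the first two parts.

For the upper bound in (1), use (7) with $\Psi\equiv0$ and the same decoder with $G=\mathcal X^n$. Then $L(f)\le2k$, and by (9) the distant competitors contribute at most $2^{\gamma+2-m}e^{bm}$. When $b\log e\le1/4$, this tends to zero at the rate $H(1+2b\log e)$. Finally, $b$ decays exponentially in $k$. ∎

**Corollary V.4 (Dispersion).** Suppose $\operatorname{rank}P_{XY}<q$ and $\sigma^2=\operatorname{Var}[\log P_{X|Y}(X|Y)]>0$. Fix $\epsilon\in(0,1)$. The codes of Theorem V.2 attain error probability $\epsilon$ with

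$$
m=nH+\sigma\sqrt n\,\mathbb Q^{-1}(\epsilon)+\tfrac12\log n+O(1),
$$

where $\mathbb Q$ is the standard Gaussian tail function. This is within $\log n+O(1)$ bits of the best unconstrained code.

*Proof:* Put $\gamma=m-\frac12\log n$ in (10) and apply the Berry–Esseen theorem.

Conversely, any code decodes at most $2^m$ sequences correctly for each $\mathbf y$. Its error probability is therefore at least $\mathbb P[\imath(\mathbf X|\mathbf Y)>\gamma]-2^{m-\gamma}$. Taking $\gamma=m+\frac12\log n$ gives $m\ge nH+\sigma\sqrt n\,\mathbb Q^{-1}(\epsilon)-\frac12\log n-O(1)$. ∎

*Remark V.1. Generic pairs:* If $|\mathcal Y|\ge|\mathcal X|$, almost every $P_{XY}$ has rank $q$. If $|\mathcal Y|<|\mathcal X|$, almost every $P_{XY}$ keeps rank $|\mathcal Y|$ after any row is deleted, so no symbol is exposed. This gives the worst-case criterion $|\mathcal X|>|\mathcal Y|$ stated in Section I.

*Remark V.2. Binary sources:* For binary $X$ with $H>0$, the worst-case question is also settled completely. Rank one means that $X$ and $Y$ are independent, and then no symbol is exposed. Hence $R(L)=H$ for a finite $L$ if and only if $X$ and $Y$ are independent.

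## VI. Extension to Two Smooth Encoders

Suppose now that $\mathbf X$ and $\mathbf Y$ are encoded separately into $m_1$ and $m_2$ bits, and the decoder must recover both. Call $(R_1,R_2)$ *smoothly achievable* if some sequence of codes has vanishing error probability, $\limsup m_i/n\le R_i$ for $i=1,2$, and bounded average sensitivities.

**Theorem VI.1.** Suppose $H(X|Y)>0$ and $H(Y|X)>0$. A pair $(R_1,R_2)$ is smoothly achievable if and only if

$$
R_1\ge H(X|Y),\qquad R_2\ge H(Y|X),\qquad R_1+R_2\ge H(X,Y),
$$

where the first inequality must be strict if $\operatorname{rank}P_{XY}=|\mathcal X|$, and the second must be strict if $\operatorname{rank}P_{XY}=|\mathcal Y|$.

If the first two inequalities are both strict, the pair is achievable with bounded worst-case sensitivities.

*Proof:* Necessity follows from [1] and from Corollary III.2, applied after revealing one source to the decoder.

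For sufficiency, note that a nonconstant source with constant side information has no exposed symbol. If $R_1=H(X|Y)$, then $R_2\ge H(Y)$ and $\operatorname{rank}P_{XY}<|\mathcal X|$. Use Theorem V.2 first for $\mathbf Y$ alone, and then for $\mathbf X$ given $\mathbf Y$. The case $R_2=H(Y|X)$ is symmetric.

Suppose both inequalities are strict, and let $m_i=\lceil nR_i+n^{2/3}\rceil$. Apply Proposition IV.3 to each source with constant side information, and form independent encoders (7). Choose their degrees $k$ so that both parameters in Lemma V.1 are at most a number $b\le1$. Take $b$ no larger than half of either constant $b_0$, and small enough that

$$
R_1(1-b\log e)>H(X|Y),\qquad R_2(1-b\log e)>H(Y|X).
$$

The decoder looks for a unique pair $(\mathbf x',\mathbf y')$ with the received codewords whose joint self-information and two conditional self-informations exceed their means by at most $n^{2/3}$. The true pair passes with probability tending to one.

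Call a component of a competitor *close* if it is within the distance in (8) of the true component, allowing equality. There are three cases.

*Case 1: Both components are close.* By (8) and the independence of the encoders, these competitors contribute $O(n^{-2})$.

*Case 2: Exactly one component is close,* say $\mathbf y'$. The collision probabilities of all close $\mathbf y'$ sum to $1+O(n^{-2})$. For each of them, at most $2^{nH(X|Y)+n^{2/3}}$ sequences $\mathbf x'$ pass the test. By (9), each such $\mathbf x'$ collides with probability at most $2^{2-m_1}e^{bm_1}$. The total tends to zero by the choice of $b$.

*Case 3: Neither component is close.* Let $\rho_1,\rho_2$ be the two quantities appearing in (9), evaluated at a competitor drawn from $P_{XY}^n$. These competitors contribute at most

$$
2^{nH(X,Y)+n^{2/3}+4-m_1-m_2}\ \mathbb E\big[e^{bm_1\rho_1^2}\,e^{bm_2\rho_2^2}\big].
$$

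The expectation is at most 9 by the Cauchy–Schwarz inequality and (6). The contribution is thus at most $144\cdot2^{-n^{2/3}}$. ∎

## VII. Conclusion

We have determined when encoders of bounded average sensitivity attain the Slepian–Wolf limit. If $P_{XY}$ has rank $|\mathcal X|$, a Gallager-type bound holds for all encoders, linear or not. Otherwise the limit and the dispersion are both attained. For two encoders, the whole Slepian–Wolf region remains achievable except for at most two boundary rays, which the rank identifies.

The same criterion holds for worst-case sensitivity for almost every pair and for all binary sources. Whether it holds when some symbols, but not all, are exposed remains open.

## Appendix A. Proof of Proposition IV.3

Let $\mathcal U$ consist of the restrictions to $\mathcal A$ of the vectors in $\mathcal V$. It contains no unit vector. Indeed, if $v\in\mathcal V$ restricts to $e_x$ with $x\in\mathcal A$, then subtracting multiples of the exposed unit vectors gives $e_x\in\mathcal V$, a contradiction.

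*Construction.* Put $T=1$ if $p=1$, and $T=\lceil2(\ln n)/p\rceil$ otherwise. Let $J$ be the largest integer with $4C_12^JT\le n$, so that $2^JT>n/(8C_1)$. Take $S$ and $\psi$ from Lemma IV.2. Arrange $ST$ of the $n$ positions in $S$ cyclic rows of length $T$.

For each column $l$, form a word in $\mathcal A^S$. Its letter in a given row is the first symbol from $\mathcal A$ found in that row, starting at column $l$. If there is none, use a fixed letter of $\mathcal A$. Apply $\psi$ to the $T$ words and read the resulting $2^JT$ signs as bits.

Repeat this list cyclically and truncate it to length $m$. The result is $\Psi$. Each bit is used at most $r=\lceil8C_1/\alpha\rceil$ times.

*Sensitivity.* For a position $i$ in the array, let $\ell_i$ be one plus the number of consecutive exposed symbols immediately preceding it in its row, counting at most $T-1$ of them. Only $\ell_i$ of the scans can reach position $i$. Changing $x_i$ therefore alters one letter in each of at most $\ell_i$ words, and at most $2r\ell_i$ bits of $\Psi$.

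We have $\ell_i\le T$. Also, $\ell_i$ is dominated by a geometric variable with parameter $p$, so $\mathbb E\ell_i\le1/p$ and $\mathbb E\ell_i^2\le2/p^2$. This proves the sensitivity bounds.

*The set $G$.* Let $G$ be the set of sequences for which every row contains a symbol of $\mathcal A$ and $\sum_i\ell_i^2\le3n/p^2$. If $p=1$, then $G=\mathcal X^n$.

Otherwise, the first condition fails with probability at most $ne^{-pT}\le1/n$. The rows are independent, there are at most $n/T$ of them, and each contributes at most $T^3$ to $\sum_i\ell_i^2$. By McDiarmid's inequality, the second condition fails with probability at most $2e^{-2n/T^5}\le1/n$ for large $n$.

*The moment bound.* Membership in $G$ depends only on the set of positions that hold symbols of $\mathcal A$. Condition on $\mathbf Y=\mathbf y$ and on such a set, of positive conditional probability and compatible with $G$. The symbols remain independent. At each position in the set, the law is a normalized restriction of a posterior, so it lies in $\mathcal U$.

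Each word now reads $S$ distinct fixed positions. Put $F=\rho(z+\Psi(\mathbf X))$. For large $n$, Lemma IV.2 gives

$$
|\mathbb EF|\le2^{-J-1}\le m^{-1/2}.
$$

Changing the symbol at position $i$ changes $F$ by at most $4r\ell_i/m$. The squares of these bounds sum to at most $C_3/m$, where $C_3=48r^2/(\alpha p^2)\ge1$. McDiarmid's inequality gives

$$
\mathbb E\exp\big(m(F-\mathbb EF)^2/C_3\big)\le1+\int_1^\infty2u^{-2}\,du=3 .
$$

With $b_0=1/(2C_3)$ we have $b_0mF^2\le m(F-\mathbb EF)^2/C_3+1$. Hence $\mathbb Ee^{b_0mF^2}\le3e<9$. Averaging over the conditioned set of positions proves (6). ∎

## Appendix B. Proof of Lemma V.1

Put $w=d_H(\mathbf x,\mathbf x')$, $z=\Psi(\mathbf x)+\Psi(\mathbf x')$ and $\rho=\rho(z)$. Then $f(\mathbf x)+f(\mathbf x')$ is the sum of $\pi_1z$, $\pi_2z$ and $2kw$ independent random unit vectors. Let $\chi_t=\mathbb E(-1)^{\langle\xi,\pi_1z\rangle}$ for any $\xi\in\mathbb F_2^m$ of weight $t$. Fourier inversion gives

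$$
\kappa(\mathbf x,\mathbf x')=2^{-m}\sum_{t=0}^m\binom mt\Big(1-\frac{2t}m\Big)^{2kw}\chi_t^2. \tag{11}
$$

*Close pairs.* Since $k\ge3$ and $\chi_t^2\le1$, (11) is at most the probability that $6w$ random unit vectors sum to zero. This event requires the vectors to be equal in pairs. Its probability is therefore at most

$$
(6w-1)!!\,m^{-3w}\le(3w/m)^{3w}.
$$

There are at most $(eqn/w)^w$ sequences at distance $w$ from $\mathbf x$. Put $C_4=27eq/\alpha^3$ and $\delta=(2C_4)^{-1/2}$. The left side of (8) is at most

$$
\sum_{1\le w\le\delta n}\Big(\frac{C_4w^2}{n^2}\Big)^w\le\frac{C_4}{n^2}\sum_{w\ge1}w^22^{1-w}=\frac{12C_4}{n^2}.
$$

*Distant pairs.* The number $\binom mt\chi_t$ is the coefficient of $u^t$ in $\prod_a(1+(-1)^{z_a}u)$. On the circle $|u|=\eta$, this product has modulus at most $\exp(m|\rho|\eta+m\eta^2/2)$. For $t\ge1$, take

$$
\eta=\frac{t/m}{|\rho|+\sqrt{t/m}},
$$

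so that $m|\rho|\eta\le t$ and $m\eta^2\le t$. Cauchy's estimate gives $\binom mt|\chi_t|\le e^{3t/2}\eta^{-t}$. Squaring and using $\binom mt\ge(m/t)^t$, we obtain

$$
\binom mt\chi_t^2\le(2e^3)^t\Big(1+\frac{m\rho^2}t\Big)^t .
$$

If $w>\delta n$ and $t\le m/2$, then

$$
\Big(1-\frac{2t}m\Big)^{2kw}\le e^{-4\alpha\delta kt}=\Big(\frac b{4e^3}\Big)^t .
$$

Since $b\le1$, the $t$th term of the sum in (11) is at most

$$
2^{-t}\Big(b+\frac{bm\rho^2}t\Big)^t\le2^{-t}e^{bm\rho^2}.
$$

The final bound also holds for $t=0$. Since $|\chi_{m-t}|=|\chi_t|$, the terms for $t$ and $m-t$ are equal. The sum in (11) is therefore at most $4e^{bm\rho^2}$, which proves (9). ∎
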